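# Counting Homomorphisms with Weights in a Finite Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted sums of homomorphisms to a fixed structure, with weights in a finite field of characteristic $p$. These sums generalise counting modulo $p$. We prove that evaluating them is either in polynomial time or $\#_p\mathrm P$-complete in three settings, with no bound on the size of the target. The first allows any constraint functions, of any arity, that never take the value zero. The second, for odd $p$, allows any symmetric matrix with vertex weights whose reduced form has no proportional rows. Its tractable cases are exactly the quadratic Gauss sums. The third extends the Faben–Jerrum criterion from graphs to all piecewise linked relational structures, including reflexive digraphs and simplicial complexes. The hardness proofs share one gadget construction, which rests on a unique factorisation lemma for subsets of abelian groups.

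## 1 Introduction

Fix a graph $H$ and a prime $p$, and consider counting the homomorphisms from an input graph to $H$, modulo $p$. If $H$ has an automorphism of order $p$, then $H$ can be replaced by the subgraph induced by its fixed points. Repeating this step gives the *$p$-reduction* $H^*$, which is unique up to isomorphism. Faben and Jerrum [10] conjectured, for $p=2$, that this is the only way in which modular counting is easier than exact counting. Göbel, Goldberg and Richerby [11] proved the conjecture when $H^*$ is square-free. Bulatov and Kazeminia [2] proved it for all graphs and all primes.

The next goal is a classification for general constraints. For odd $p$, weights cannot be avoided, since summing over the internal vertices of a gadget produces a function with values in $\mathbb F_p$. Bulatov and Kazeminia [3] identify these weighted problems as the remaining difficulty in their own classifications, and describe the case of matrices over a finite field as wide open.

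Let $\mathbb F$ be a finite field of characteristic $p$. A *language* $\Gamma$ consists of a finite domain $D$, vertex weights $w\colon D\to\mathbb F^*$, and finitely many functions $f\colon D^r\to\mathbb F$. An instance applies these functions to tuples of variables. The problem $\mathrm{Eval}(\Gamma)$ is to compute
$$\sum_{x\colon V\to D}\ \prod_{v\in V}w(x_v)\prod_{\text{constraints }f(v_1,\dots,v_r)}f(x_{v_1},\dots,x_{v_r}).$$
Merging indistinguishable values and passing to fixed points gives a *reduced form* of $\Gamma$ with the same sums (Section 2).

A function $\phi$ on an abelian group is *quadratic* if it is nowhere zero and $\phi(x+y)\phi(0)/\phi(x)\phi(y)$ is a character in each of $x$ and $y$.

**Theorem 1.1.** *Let $\Gamma$ be a language over $\mathbb F$ whose functions of arity at least two are nowhere zero. Then $\mathrm{Eval}(\Gamma)$ is either in polynomial time or $\#_p\mathrm P$-complete.*

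One algorithm solves all the tractable cases. It merges proportional values at each variable of the instance and then evaluates a Gauss sum. We show that if it fails on even one instance, the problem is hard.

Our second theorem allows zeros. For a symmetric matrix $A$ with vertex weights $w$, consider the graph of nonzero entries. Call a component of this graph *quadratic* in the following cases.

- It is an isolated vertex without a loop.
- It is non-bipartite, and its vertex set has an abelian group structure on which $w$ and $A$ are quadratic.
- It is bipartite, and its sides $L,R$ have abelian group structures on which $w|_L$, $w|_R$ and $A|_{L\times R}$ are quadratic.

**Theorem 1.2.** *Let $p$ be odd. Let $(A,w)$ be a symmetric matrix over $\mathbb F$ with vertex weights, in reduced form, in which no row is a nonzero multiple of another. If every component is quadratic, then $\mathrm{Eval}(A,w)$ is in polynomial time. Otherwise it is $\#_p\mathrm P$-complete.*

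The hypothesis on rows always holds for the reduced form of a 0/1 matrix.

Our third theorem is unweighted. A relation $R\subseteq P_1\times\dots\times P_r$ is *linked* if, for each $i$, the following bipartite graph is connected. One side is $P_i$, the other is the projection of $R$ onto the remaining coordinates, and the edges are the tuples of $R$. A relational structure is *piecewise linked* if its domain has a partition such that, for every relation $R$:

- each nonempty *piece* $R\cap(P_1\times\dots\times P_r)$, where the $P_i$ are parts, is linked;
- distinct pieces of $R$ use different parts in every coordinate.

**Theorem 1.3.** *Let $H$ be a relational structure whose $p$-reduction $H^*$ is piecewise linked. If every piece of $H^*$ is a full product $P_1\times\dots\times P_r$, then counting homomorphisms to $H$ modulo $p$ is in polynomial time. Otherwise it is $\#_p\mathrm P$-complete.*

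Every undirected graph is piecewise linked: the parts are the non-bipartite components and the sides of the bipartite ones. So Theorem 1.3 contains the theorem of [2], which our proof does not use.

Reflexive digraphs and simplicial complexes are also piecewise linked, with the connected components as parts. Here a complex $H$ is described by the relations "$x_1,\dots,x_r$ lie in a common face" for $2\le r\le |H|$. Both classes are closed under induced substructures, which gives the following.

**Corollary 1.4.** *Let $H$ be a reflexive digraph or a simplicial complex. Counting homomorphisms to $H$ modulo $p$ is in polynomial time if every component of $H^*$ is a complete digraph or a simplex, respectively. Otherwise it is $\#_p\mathrm P$-complete.*

### 1.1 Cancellation in a finite field

With weights, automorphisms and Gauss sums do not explain every tractable case. Let $p\ge5$. The matrix $B=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ is hard over $\mathbb F_p$ by Theorem 1.2. Define a matrix on $\{1,2\}\times\{1,-1\}$ by
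$$A\big((i,s),(j,t)\big)=st\,B_{ij}.$$
Give $(2,-1)$ weight $-1$ and the other three elements weight $1$. This language is reduced and contains $B$ as a principal submatrix.

At a vertex of degree $d$, summing over the sign gives $1+(-1)^d$ when $i=1$ and $1-(-1)^d$ when $i=2$. So the degree determines $i$. The total is $2^{n+m}$, where $n$ is the number of vertices and $m$ is the number of edges joining vertices of odd degree. This is why the algorithm for Theorem 1.1 simplifies each instance, and not only the language.

### 1.2 Going beyond graphs

As in [11, 2], we obtain gadgets non-constructively from a form of Lovász's theorem. If a desired gadget does not exist, then two direct powers of the target become isomorphic after their automorphisms of order $p$ are removed. The strategy of ruling this out by analysing automorphisms of powers is due to Bulatov and Kazeminia [2]. They use the factorisation theory of graphs, which fails for general structures [15] and does not account for weights.

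We instead embed the target in an abelian group, using ratios of weights or logarithms of walk counts. Isomorphisms then become affine maps that preserve a product set. Apart from its periods, such a set factors uniquely (Lemma 5.1). If there are no factors, the sum is a Gauss sum. If there is a factor, every relation on it can be realised by a gadget.

### 1.3 What remains open

We do not obtain a dichotomy for all languages. In particular, we leave open matrices that have both zeros and unequal proportional rows, and Theorem 1.2 in characteristic 2. The criterion of Theorem 1.3 is known to fail for some structures that are not piecewise linked [15]. We also do not address whether the criterion behind Theorem 1.1 is decidable.

### 1.4 Related work

Faben [9] classified Boolean constraints modulo an integer, and Guo, Huang, Lu and Xia [13] added weights. Bulatov and Kazeminia [3] give partial classifications for three-element and conservative domains, and report partial results on matrices in Kazeminia's thesis.

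In characteristic zero, symmetric matrices were classified by Goldberg, Grohe, Jerrum and Thurley [12] and by Cai, Chen and Lu [6]. General complex-weighted languages were classified by Cai and Chen [4]. The idea of merging proportional rows into degree-dependent vertex weights comes from [12, 6]. Those hardness proofs use interpolation and positivity, which a fixed finite field does not provide.

Lemma 3.1 adapts Lovász's theorem [16] and its weighted versions [17, 7, 19] to characteristic $p$. The idea of showing that decompositions commute comes from the strict refinement theory of Chang, Jónsson and Tarski [8] and McKenzie [18].

### 1.5 Organisation

Section 2 gives notation and Section 3 treats pinning. Section 4 gives a sufficient condition for hardness gadgets to exist. Section 5 finds these gadgets, and Section 6 proves the main theorems.

## 2 Notation

Put $N=|\mathbb F|-1$. Then $p\nmid N$, and $c^N=1$ for all $c\neq0$. Reductions are polynomial-time Turing reductions. Every Eval problem reduces to $\#_p\mathrm{SAT}$, by counting the assignments of each weight. So we only need to prove hardness.

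**Templates.** A *template* $T$ is a language with several sorts. Each sort $v$ has a finite domain $T_v$ with nonzero weights $w$. Each argument of a function, and each variable of an instance, has a sort. We write $Z_T(J)$ for the value of an instance $J$, and $|T|$ for the total number of elements. Isomorphisms preserve sorts, weights and functions.

**Twins.** Distinct elements $a,b$ of one sort are *twins* if replacing $a$ by $b$ in one argument of a function never changes the value. They are *proportional* if this replacement multiplies the value by a nonzero constant depending only on the function and the position. A template is *thin* if it has no proportional elements.

Two operations preserve $Z_T$.

- Merge twins, adding their weights, and delete any element of weight zero.
- Given an automorphism $\sigma$ of order $p$, restrict to its fixed points $T^\sigma$. The other assignments fall into orbits of size $p$ and cancel.

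A template is *reduced* if it is twin-free and has no automorphism of order $p$. Repeating the two operations gives a reduced form.

**Labels and gadgets.** An instance may have labelled variables, which are not summed over and carry no weight. We write $Z_{T,t}(J)$ for the value when they take the values $t$.

We regard $(T,t)$ as a template, by adding all functions obtained by substituting entries of $t$ for some or all arguments. For twin-free templates, the isomorphisms $(T,t)\to(T',t')$ are exactly the isomorphisms $T\to T'$ taking $t$ to $t'$. Gluing two instances along their labels multiplies their values.

In $\mathrm{Eval}(T^c)$, variables may be pinned to any elements of $T$. A *gadget* is such an instance with some further labelled variables, its *inputs*. It computes a function of its inputs.

**Powers.** In $T^k$, domains are $k$th powers, and weights and functions are multiplied over the $k$ copies. We write $x^l$ for the $l$th copy of an element or tuple $x$. Then
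$$Z_{T^k,t}(J)=\prod_{l=1}^kZ_{T,t^l}(J).\tag{1}$$
A variable pinned to $a$ takes the *diagonal* value $(a,\dots,a)$ in $T^k$.

## 3 Pinning

We extend $Z_T$ linearly to formal combinations of instances.

**Lemma 3.1.** *Let $T$ be twin-free. There is a linear combination $Q_T$ of instances with the following property. For every twin-free $T'$ of the same signature with $|T'|\le|T|$, the value $Z_{T'}(Q_T)$ is the number of isomorphisms $T\to T'$, modulo $p$.*

*If a function $f$ of $T$ is not identically zero, every instance in $Q_T$ can be taken to contain an $f$-constraint.*

*Proof.* Choose integers $1\le e_a\le N$ for the elements $a$ of $T$, and take $e_a$ variables for each $a$. Let $\Phi_e$ be the indicator that every function, on every tuple of these variables, takes the value that it has on the corresponding tuple of $T$. It is a product of terms $1-(f(\cdots)-c)^N$, so it expands into a linear combination of instances.

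Consider an assignment into $T'$ with $\Phi_e=1$. Selecting one variable for each $a$ gives a map $\varphi\colon T\to T'$ that preserves all function values. It is injective because $T$ is twin-free, and so it is bijective. Since $T'$ is twin-free, all $e_a$ variables for $a$ have the value $\varphi(a)$. Hence
$$Z_{T'}(\Phi_e)=\sum_\varphi\prod_a w(\varphi(a))^{e_a},$$
summed over the bijections that preserve functions.

For $c\neq0$, the sum $N^{-1}\sum_{e=1}^Nc^e$ is $1$ if $c=1$ and $0$ otherwise. So
$$Q_T=\sum_e\Phi_e\prod_aN^{-1}w(a)^{-e_a}$$
keeps exactly the bijections that also preserve weights.

For the last claim, choose $\bar a$ with $f(\bar a)\ne0$. Multiplying $\Phi_e$ by $f(x_{\bar a})/f(\bar a)$, where $x_{\bar a}$ is a tuple of variables for $\bar a$, does not change it. ∎

**Corollary 3.2.** *Reduced templates that agree on every instance are isomorphic. If $f$ is a nonzero function of a reduced template, some instance containing an $f$-constraint has nonzero value.*

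*Proof.* By Cauchy's theorem, $Z_T(Q_T)=|\mathrm{Aut}\,T|\neq0$. This gives the second claim. For the first, take $T$ to be the larger template. ∎

The next result extends the pinning theorem of [11].

**Theorem 3.3.** *If $T$ is reduced, then $\mathrm{Eval}(T^c)\le\mathrm{Eval}(T)$.*

*Proof.* Let $t$ list all elements of $T$, and regard a pinned instance $J$ as labelled by $t$. Glue $J$ to $Q_{(T,t)}$ and remove the labels. The labelled variables are now summed over. By Lemma 3.1, only the images of $t$ under automorphisms contribute. So the value is
$$|\mathrm{Aut}\,T|\cdot\prod_a w(a)\cdot Z_{T,t}(J),$$
and the coefficient is nonzero. This uses a constant number of oracle calls. ∎

**Corollary 3.4.** *Let $T$ be reduced. Let $U$ be a template whose sorts are subsets of $T$ and whose weights and functions are restrictions of those of $T$. Suppose that, for each function of $U$, if the original function is nonzero and one argument lies in its prescribed sort, then all arguments do. Then $\mathrm{Eval}(U^c)\le\mathrm{Eval}(T)$.*

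*Proof.* Evaluate separately each connected component of unpinned variables. Pin one of its variables to each element of its sort in turn, and take the weighted sum. Every other variable is forced into its sort, so Theorem 3.3 applies. ∎

## 4 Hardness gadgets

**Definition 4.1.** A *descendant* of $T^k$ is obtained from $T^k$ by zero or more steps $K\mapsto K^\sigma$. In each step, $\sigma$ is an automorphism of order $p$ that fixes every diagonal element.

An isomorphism between descendants of $T^k$ and $T^{k'}$ *fixes the diagonal* if it maps $(a,\dots,a)$ to $(a,\dots,a)$ for all $a$.

**Definition 4.2.** Fix sorts $v_1,\dots,v_r$ and write $X(K)=K_{v_1}\times\dots\times K_{v_r}$. A surjection $\pi\colon X(T)\to S$ with $|S|\ge2$ is a *free coordinate* if each descendant $K$ of each $T^k$ has a partition $\mathcal P(K)$ of $\{1,\dots,k\}$ with the following properties.

- **(F1)** $K$ is twin-free. For $x\in X(K)$, the value $\pi(x^l)$ is the same for all $l$ in a block $B$, and we call it $\pi_B(x)$. The map $x\mapsto(\pi_B(x))_B$ is onto $S^{\mathcal P(K)}$.
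- **(F2)** Every isomorphism $\varphi$ between descendants that fixes the diagonal induces a bijection of blocks, with $\pi_{\varphi B}(\varphi x)=\pi_B(x)$.
- **(F3)** $\mathcal P(T^k)$ consists of singletons. Each block of $\mathcal P(K^\sigma)$ is the union of one $\sigma$-orbit of blocks of $\mathcal P(K)$.

For the rest of this section, $\pi$ is a free coordinate of $T$.

**Lemma 4.3.** *For every nonempty $R\subseteq S^n$, some gadget computes the indicator function of $\pi^{-1}(R)\subseteq X(T)^n$.*

*Proof.* List $\pi^{-1}(R)$ as $y_1,\dots,y_m$, and take $x\notin\pi^{-1}(R)$. We claim that some gadget is nonzero at every $y_l$ and zero at $x$.

Suppose not. Then every gadget $g$ satisfies
$$g(y_1)\cdots g(y_m)\,g(x)^N=g(y_1)\cdots g(y_m).$$
By (1), two labelled templates agree on all instances. They are $T^{m+N}$ with input $(y_1,\dots,y_m,x,\dots,x)$ and $T^m$ with input $(y_1,\dots,y_m)$, both with the diagonal labelled.

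Repeatedly restrict each to the fixed points of an automorphism of order $p$ that fixes its labels. The results are descendants, so they are twin-free, and therefore reduced. By Corollary 3.2, there is an isomorphism between them that fixes the diagonal and matches the inputs.

Apply (F2) to the block containing $m+N$. It gives $\pi(x)=\pi(y_l)$ for some $l$, a contradiction. This proves the claim.

Multiply the resulting gadgets over all $x$, and take the $N$th power. ∎

We also need weights that do not cancel on the fibres of $\pi$. Fix distinct $s_0,s_1\in S$.

**Lemma 4.4.** *There is a pinned instance $J$, with a nonempty list of marked tuples of variables, having the following property. For $i=0,1$, the total weight $c_i$ of the assignments in which every marked tuple lies in $\pi^{-1}(s_i)$ is nonzero.*

*Proof.* Label the diagonal of $T^2$, and add a function $\mu$, the indicator of
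$$\pi(x^1)=s_0,\qquad\pi(x^2)=s_1.$$
Repeatedly restrict this template to the fixed points of an automorphism of order $p$.

While the partition is $\{\{1\},\{2\}\}$, the function $\mu$ is nonzero by (F1). An automorphism preserving $\mu$ then fixes both blocks by (F2). So the partition is unchanged by (F3).

We end with a reduced template in which $\mu$ is nonzero. Corollary 3.2 gives an instance of nonzero value that uses $\mu$. Replace its $\mu$-constraints by marks. By (1), that value is $c_0c_1$. ∎

**Theorem 4.5.** *If $T$ has a free coordinate, then $\mathrm{Eval}(T^c)$ is $\#_p\mathrm P$-hard.*

*Proof.* Take a 3-CNF formula. For each Boolean variable, take $N$ copies of the instance from Lemma 4.4. Use Lemma 4.3 to require all their marked tuples to have the same $\pi$-value, which must be $s_0$ or $s_1$. The two choices have weights $c_0^N=c_1^N=1$.

Use Lemma 4.3 again to impose each clause. The value of the resulting instance is the number of satisfying assignments, modulo $p$. ∎

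## 5 Finding hardness gadgets

### 5.1 Product sets in abelian groups

Let $S$ be a finite generating subset of an abelian group $G$, with $0\in S$. Call $S$ *aperiodic* if $S+g=S$ implies $g=0$.

A *splitting* of $S$ is an idempotent endomorphism $\alpha$ of $G$ such that $\alpha s+\bar\alpha t\in S$ for all $s,t\in S$, where $\bar\alpha=1-\alpha$. Equivalently, $S$ is the direct sum of $\alpha S$ and $\bar\alpha S$.

**Lemma 5.1.** *If $S$ is aperiodic, its splittings commute. Consequently, there is a unique decomposition $G=\bigoplus_jG_j$, $S=\sum_jS_j$ in which each $S_j\subseteq G_j$ is indecomposable and has at least two elements.*

*Proof.* Let $\alpha,\beta$ be splittings and let $s,t\in S$. Both $\bar\alpha s+\alpha t$ and $\alpha t$ lie in $S$. Mixing them by $\beta$ gives
$$\beta\bar\alpha s+\alpha t\in S.$$
Mixing this with $t$ by $\alpha$ gives
$$t+\alpha\beta\bar\alpha s\in S.$$
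This holds for all $t$, and $S$ is finite and aperiodic. So $\alpha\beta\bar\alpha s=0$. As $S$ generates $G$, we get $\alpha\beta\bar\alpha=0$. By symmetry, $\bar\alpha\beta\alpha=0$. Hence $\alpha\beta=\alpha\beta\alpha=\beta\alpha$.

The product $\alpha\beta$ is a splitting, because
$$\alpha\beta s+(1-\alpha\beta)t=\alpha(\beta s+\bar\beta t)+\bar\alpha t.$$
So the splittings form a finite Boolean algebra, whose atoms give the decomposition. ∎

Now let $\Sigma$ be any finite nonempty subset of an abelian group. Translate it to contain $0$, let $G$ be the group it generates, and let $P=\{g:\Sigma+g=\Sigma\}$ be its group of *periods*. Then $\Sigma/P$ is aperiodic. We call the projections $\Sigma\to S_j$ given by Lemma 5.1 the *prime coordinates* of $\Sigma$.

Up to renaming their values, the prime coordinates do not depend on the translation. The following facts are immediate.

- Affine isomorphisms permute the prime coordinates, up to renaming values.
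- The prime coordinates are independent: every combination of values occurs.
- Two points have the same prime coordinates exactly when they differ by a period.
- The prime coordinates of $\Sigma\times\Sigma'$ are those of $\Sigma$ together with those of $\Sigma'$.
- $\Sigma$ has no prime coordinates exactly when it is a coset.

**Lemma 5.2.** *Suppose that $G$ is finite and $p\nmid|G|$. Let $\sigma$ be an affine bijection of $G$ with $\sigma^p=1$ and $\sigma\Sigma=\Sigma$. Suppose that each prime coordinate $\pi$ either satisfies $\pi\circ\sigma=\pi$ or is moved to a different coordinate.*

*Then the fixed set $\Sigma^\sigma$ is nonempty and affinely generates $G^\sigma$. It has one prime coordinate for each orbit of coordinates, namely the restriction of any member of that orbit.*

*Proof.* Each orbit of coordinates has length $p$, or is a single coordinate whose values are preserved. So $\sigma$ has a fixed point in $\Sigma/P$. The coset above that point has size prime to $p$, and therefore contains a fixed point. Take it as the origin, so that $\sigma$ is linear.

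The fixed part of $\Sigma/P$ is a direct sum with one copy of $S_j$ for each orbit, embedded diagonally. It is aperiodic and generates $(G/P)^\sigma$. Averaging over powers of $\sigma$ shows that $G^\sigma\to(G/P)^\sigma$ is onto, with kernel $P^\sigma$. The set $\Sigma^\sigma$ is the full preimage of the fixed part of $\Sigma/P$, and the claims follow. ∎

### 5.2 Linked relations

**Proposition 5.3.** *Let $T$ be twin-free, with arbitrary vertex weights, and let its functions be indicators of linked relations. Suppose that some sort has at least two elements.*

*Ignoring weights, $T$ is a product $\prod_jT_j$ of nontrivial indecomposable structures. Every automorphism of $T^k$ fixing the diagonal merely permutes the $k$ copies of each $T_j$. Moreover, $T$ has a free coordinate.*

*Proof.* We first factor an arbitrary twin-free structure $K$ with linked relations. Choose a base element $0$ in each sort.

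For each relation and position, let $M$ be the real 0/1 matrix of the bipartite graph in the definition of "linked". Put $W=(MM^{\mathsf T})^{|K|}$. Connectivity makes all entries of $W$ positive. Also, $uW=0$ if and only if $uM=0$. So two rows of $W$ are proportional only if the corresponding rows of $M$ are equal.

Map $a\in K_v$ to the real vector with entries
$$\log\frac{W(a,c)\,W(0,0)}{W(a,0)\,W(0,c)},$$
indexed by $c\in K_v$ and by the relations and positions of sort $v$. This map is injective because $K$ is twin-free. Its image is aperiodic, being a finite subset of a torsion-free group.

Suppose that $K=K'\times K''$. Each $W$ is then a tensor product. So the vector of $(a',a'')$ is the sum of the vectors of $(a',0)$ and $(0,a'')$. The first depends only on $c'$ and vanishes at $c'=0$. The second behaves likewise in $c''$. Hence the two kinds of vector span independent subspaces.

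The decomposition therefore gives a splitting $\alpha$ on every sort, with $\alpha x+\bar\alpha y\in R$ for all tuples $x,y$ of any relation $R$. Conversely, any such family of splittings decomposes $K$. By Lemma 5.1 and its proof, these families form a Boolean algebra. Thus $K$ factors uniquely into nontrivial indecomposables, and isomorphisms permute the factors.

Apply this to $T$. Factors and products of twin-free linked structures are again twin-free and linked; for products, use the positivity of $W$.

Consider a substructure of $T^k$ in which, for each $j$, the copies of $T_j$ are required to agree on the blocks of a partition $\mathcal P_j$. It is a product with one factor $T_j$ for each pair $(j,B)$, where $B\in\mathcal P_j$.

An isomorphism between two such structures maps each factor $(j,B)$ to some factor $(j',B')$. Suppose that it fixes the diagonal. Then the $T_{j'}$-component of each element of $T$ is a fixed bijective function of its $T_j$-component. This forces $j'=j$, and the bijection must be the identity.

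The fixed points of such an automorphism again form a structure of this kind, with blocks merged along orbits. So every descendant has this form. Projection onto any factor $T_j$, in a sort where $T_j$ has at least two elements, satisfies (F1)–(F3). ∎

### 5.3 Nowhere-zero functions

Let $T$ be thin, with all functions nowhere zero. Choose a base element $0$ in each sort. Write $x[i\leftarrow a]$ for $x$ with its $i$th entry replaced by $a$. For a function $f$ and a position $i$, define
$$\partial_if(x)\colon\quad a\ \mapsto\ \frac{f(x[i\leftarrow a])\,f(0)}{f(x[i\leftarrow0])\,f(0[i\leftarrow a])}.$$

Let $\Lambda_v$ be the multiplicative group of functions on $T_v$ generated by all the $\partial_if(x)$ with $i$ of sort $v$. Let $E_v=\mathrm{Hom}(\Lambda_v,\mathbb F^*)$ be its dual. Both groups have order prime to $p$.

Evaluation maps $T_v$ into $E_v$. This map is injective because $T$ is thin. Its image generates $E_v$, because only the identity of $\Lambda_v$ is trivial on it.

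For $f$ with argument sorts $v_1,\dots,v_r$, put
$$\Sigma_f=\{(x,\partial_1f(x),\dots,\partial_rf(x))\}\ \subseteq\ \prod_iE_{v_i}\times\prod_i\Lambda_{v_i}.$$
This set contains the identity. Let $G_f$ be the group it generates. We regard the prime coordinates of $\Sigma_f$ as functions of $x$.

These constructions commute with taking powers. An isomorphism preserving base elements induces group isomorphisms between them.

**Proposition 5.4.** *Either $T$ has a free coordinate, or $T_v=E_v$ for every sort and all weights and functions of $T$ are quadratic on these groups.*

*Proof.* **Step 1: descendants.** Let $\pi_{f,j}$ be the prime coordinates of $\Sigma_f$. We prove two statements by induction for every descendant $K$.

- $K$ is thin.
- There are partitions $\mathcal P_{f,j}$ such that $\Sigma_f(K)$ has exactly one prime coordinate $\pi_{f,j,B}$ for each $j$ and each $B\in\mathcal P_{f,j}$. It equals $\pi_{f,j}(x^l)$ for every $l\in B$.

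Both hold for $T^k$.

An isomorphism between two such descendants permutes the prime coordinates. Suppose that it fixes the diagonal and takes $\pi_{f,j,B}$ to $\pi_{f,j',B'}$. On the diagonal, $\pi_{f,j'}$ is then a renaming of $\pi_{f,j}$. By independence, $j'=j$ and the renaming is the identity. This gives (F2) for each $\pi_{f,j}$. It also shows that Lemma 5.2 applies to $\Sigma_f(K)$ and any automorphism $\sigma$ used to form a descendant.

Thus $\Sigma_f(K)^\sigma$, which consists of the points with $x$ fixed, generates $G_f(K)^\sigma$. Its prime coordinates are obtained by merging blocks along orbits. It remains to identify this set with $\Sigma_f(K^\sigma)$.

Work with the groups of $K$. An equivariant surjection of groups of order prime to $p$ is also surjective on fixed points, by averaging. Apply this to the projections $G_f\to E_v$. It shows that $K_v^\sigma$ generates $E_v^\sigma$. Apply it next to the natural surjection onto $\Lambda_v$ from the product of the $G_f$, over all functions and positions of sort $v$. It shows that the $\partial_if(x)$ with $x$ fixed generate $\Lambda_v^\sigma$.

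Averaging also shows that the pairing between $E_v^\sigma$ and $\Lambda_v^\sigma$ is perfect. Restriction to $K_v^\sigma$ therefore gives identifications
$$\Lambda_v(K^\sigma)=\Lambda_v^\sigma,\qquad E_v(K^\sigma)=E_v^\sigma,\qquad\Sigma_f(K^\sigma)=\Sigma_f(K)^\sigma.$$
In particular, $K^\sigma$ is thin. This completes the induction.

It follows that every $\pi_{f,j}$ is a free coordinate. So we may assume that every $\Sigma_f$ is a subgroup. Then $T_v=E_v$, and each map $x\mapsto\partial_if(x)$ is a homomorphism. (A sort that occurs in no function is a singleton.)

**Step 2: unary factors.** Let $u$ range over the vertex weights and the unary slices $a\mapsto f(0[i\leftarrow a])$. Form $T^+$ by adding the binary functions $(a,b)\mapsto u(a+b)$.

By Step 1, each sort of a descendant $K$ of $T^k$ is a subgroup of $E_v^k$, and equals $E_v(K)$. So isomorphisms fixing the diagonal are additive. They preserve weights and unary slices, and hence preserve the new functions. Therefore $T$ and $T^+$ have the same descendants and the same isomorphisms fixing the diagonal. A free coordinate of $T^+$ is thus a free coordinate of $T$.

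Suppose that $T^+$ has none. Step 1 applies to $T^+$ and gives a group structure on each sort. This is the original group structure, since the elements of $\Lambda_v(T)$ separate points and are characters for both. The conclusion of Step 1 for the function $u(a+b)$ says that
$$\frac{u(a+b)\,u(0)}{u(a)\,u(b)}$$
is a character in each variable. So every $u$ is quadratic.

Finally, telescoping gives
$$f(x)=f(0)\prod_i\frac{f(0[i\leftarrow x_i])}{f(0)}\ \prod_i\partial_if(x_1,\dots,x_{i-1},0,\dots,0)(x_i).$$
The first product is quadratic. The second is a product of bicharacters in pairs of variables. So $f$ is quadratic. ∎

### 5.4 Matrices with zeros

In this subsection, $p$ is odd. The template $T$ has two sorts $X,Y$ and one function $M\colon X\times Y\to\mathbb F$. It is thin, and the bipartite graph of nonzero entries is connected but not complete.

A *class* is a maximal set of elements of one sort with the same neighbourhood in this graph. The graph $\bar T$ on the classes is twin-free and linked, so Proposition 5.3 applies to it. The classes of $T^2$ are the products of two classes of $T$.

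We could use $\bar T$ to prove hardness if its classes had nonzero weights. We will show that a gadget can supply enough such weights.

A *rectangle* is a pair $(P,Q)$ of nonempty unions of classes, in opposite sorts, on which $M$ is nowhere zero. Its *row set* consists of the rows indexed by $P$, restricted to $Q$ and viewed in the group $(\mathbb F^*)^Q/\mathbb F^*$. If $P\subseteq Y$, we transpose $M$. We regard the prime coordinates of the row set as functions on $P$.

Two rectangles with the same orientation give a *product rectangle* $(P_1\times P_2,Q_1\times Q_2)$ in $T^2$. Its prime coordinates have the form $\pi(x^1)$ or $\pi(x^2)$, where $\pi$ is a prime coordinate of the first or second rectangle. Call these functions *standard*.

**Lemma 5.5.** *Every descendant $K$ of $T^2$ has the following properties.*

1. *There is a map $T^2\to K$ that preserves classes and all standard functions.*
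2. *$K$ is thin.*
3. *For each product rectangle, the prime coordinates of its row set in $K$ are exactly the restrictions of its standard functions.*

*Moreover, every automorphism of $K$ of order $p$ fixing the diagonal preserves each class.*

*Proof.* Properties 1–3 hold for $T^2$. Suppose that they hold for $K$, and let $\sigma$ have order $p$ and fix the diagonal.

By property 1, $K$ meets every class, so $\sigma$ induces an automorphism of $\bar T^2$. By Proposition 5.3, this swaps the two copies of some factors. Its order divides both $2$ and $p$, so it is trivial. Thus $\sigma$ preserves each class, and permutes the prime coordinates of each product rectangle.

**Step 1: $\sigma$ preserves every standard function.** Fix a prime coordinate $\pi$ of $(P_1,Q_1)$. Call the first side $P_2$ of a rectangle *good* if
$$\pi((\sigma x)^1)=\pi(x^1)\qquad\text{for all }x\in K\cap(P_1\times P_2).$$

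The set $P_1$ is good. Indeed, in the square of $(P_1,Q_1)$, fixing the diagonal forces $\sigma$ to permute the two functions $\pi(x^1)$ and $\pi(x^2)$. Since its order is odd, it fixes both.

Goodness clearly passes to subsets. It also passes from $P_2'$ to any larger first side $P_2$. To see this, write
$$\pi((\sigma x)^1)=h(\pi'(x))\qquad\text{on }K\cap(P_1\times P_2),$$
where $\pi'$ is standard and $h$ is a bijection. Then $\pi(x^1)=h(\pi'(x))$ on $K\cap(P_1\times P_2')$. By property 1, this identity holds on all of $P_1\times P_2'$. So $\pi'$ can be neither a function of $x^2$ nor a different coordinate of $x^1$. Hence $\pi'(x)=\pi(x^1)$ and $h$ is the identity.

Any two classes of one sort are joined by a chain in which consecutive classes have a common neighbour. The union of two consecutive classes is the first side of a rectangle. So every class is good, and hence every $P_2$ is good. Functions of $x^2$ are treated symmetrically.

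**Step 2: averaging.** Let $x\in K$, and consider the rectangle formed by its class and its neighbourhood. By Step 1, the rows of $x,\sigma x,\dots,\sigma^{p-1}x$ differ by periods. Their mean exists because $p\nmid N$, and it also lies in the row set. By thinness, the mean is the row of a unique element $r(x)$ of the same class. By uniqueness, $\sigma$ fixes $r(x)$.

Prime coordinates are affine functions of rows, so $r$ preserves every standard function. This proves property 1 for $K^\sigma$.

**Step 3: discarding columns.** Fix a product rectangle $(P,Q)$, restricted to $K$. Let $\rho$ be a product of ratios of its rows, and suppose that $\rho$ is $\sigma$-invariant up to a scalar. That scalar has $p$th power $1$, so it is $1$.

The value $\rho(y)$ is a character evaluated at the column of $y$. The column of $r(y)$ is the mean of the columns in the orbit of $y$. Therefore
$$\rho(r(y))^p=\prod_{i=0}^{p-1}\rho(\sigma^iy)=\rho(y)^p,$$
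and so $\rho(r(y))=\rho(y)$. Thus $\rho$ is constant if it is constant on the fixed columns.

It follows that discarding the non-fixed columns is injective on the affine span of the fixed rows. This proves property 2 for $K^\sigma$. Every fixed row is the row of some $r(x)$. So the row set in $K^\sigma$ is affinely isomorphic to the fixed part of the row set in $K$. Property 3 now follows from Lemma 5.2. ∎

**Proposition 5.6.** *$\mathrm{Eval}(T^c)$ is $\#_p\mathrm P$-hard.*

*Proof.* We first find a "thick Z-graph", as in [2]. Consider sets $P\subseteq X$ and $Q\subseteq Y$ that are intersections of neighbourhoods, allowing $X$ and $Y$ themselves. Membership in these sets can be enforced with pinned variables and $M^N$.

Choose such a pair, with $|P|+|Q|$ minimal, for which $P\times Q$ contains a $2\times2$ submatrix with exactly one zero. One exists because the graph is connected and not complete. By minimality, the row $c$ of this submatrix without the zero is adjacent to all of $Q$. Likewise, its column $b$ without the zero is adjacent to all of $P$.

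Suppose that $x,x'\in P$ have different proper neighbourhoods in $Q$. We may assume that $x'$ has a neighbour $d\in Q$ not adjacent to $x$. Restricting $Q$ to the neighbours of $x'$ keeps the submatrix on $\{x,c\}\times\{b,d\}$, which contradicts minimality.

So there are partitions $P=A\cup C$ and $Q=B\cup D$ into nonempty unions of classes, such that $M$ vanishes on $P\times Q$ exactly on $A\times D$.

We next find a gadget $g$ with one input such that
$$\Big(\sum_{x\in A}w(x)g(x)\Big)\Big(\sum_{x\in C}w(x)g(x)\Big)\ne0.\tag{2}$$

The classes in $P$ form a product set with respect to the factors of $\bar T$. So there are classes $\alpha\subseteq A$ and $\gamma\subseteq C$ that differ in only one factor.

Take a descendant $K$ of $T^2$ with no automorphism of order $p$ fixing the diagonal, and label its diagonal. By Lemma 5.5, $K$ is twin-free and contains some $t_0\in\alpha\times\gamma$. All automorphisms used to reach $K$ preserve $A\times C$. So the left side of (2) equals
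$$\sum_{t\in K\cap(A\times C)}w(t)\,Z_{K,t}(g).$$

Substitute for $g$ the combination $Q_{(K,t_0)}$ of Lemma 3.1. The result is $w(t_0)$ times the number of automorphisms of $K$ that fix the diagonal and map $t_0$ into $A\times C$. By Proposition 5.3, any automorphism fixing the diagonal maps the class $\alpha\times\gamma$ to itself or to $\gamma\times\alpha$. The automorphisms being counted are therefore the stabiliser of $\alpha\times\gamma$, a group of order prime to $p$. The result is nonzero, so some gadget in the combination satisfies (2).

The same argument gives a gadget for $B$ and $D$. With these gadgets and $M^N$, we simulate a template with sorts $\{A,C\}$ and $\{B,D\}$, nonzero weights, and the relation forbidding only $(A,D)$. That template is reduced and linked. It is hard by Proposition 5.3 and Theorems 4.5 and 3.3. ∎

## 6 Main theorems

We use the following result of Cai, Chen, Lipton and Lu [5, Theorem 1.1]. Given an integer $m$ and a polynomial $h\in\mathbb Z[x_1,\dots,x_d]$ of degree at most two, the sum $\sum_{x\in\mathbb Z_m^d}e^{2\pi i h(x)/m}$ can be evaluated exactly in polynomial time.

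**Lemma 6.1.** *The sum of a product of quadratic functions, each of boundedly many variables ranging over abelian groups of bounded order, can be computed in polynomial time.*

*Proof.* The product is a quadratic function $\phi$ on a group $\bigoplus_{i=1}^d\mathbb Z_{n_i}$, with the $n_i$ bounded. Normalise so that $\phi(0)=1$, and let $\beta(x,y)=\phi(x+y)/\phi(x)\phi(y)$. With $e_i$ the standard generators,
$$\phi(x)=\prod_i\phi(e_i)^{x_i}\,\beta(e_i,e_i)^{x_i(x_i-1)/2}\prod_{i<j}\beta(e_i,e_j)^{x_ix_j}.$$

Choose a ring homomorphism $\mathbb Z[e^{2\pi i/N}]\to\mathbb F$ that identifies the $N$th roots of unity with $\mathbb F^*$. Put $m=2N\operatorname{lcm}(n_i)$. Then $\phi$ lifts to $e^{2\pi ih(x)/m}$ for an integer polynomial $h$ of degree at most two. Evaluate its sum over $\mathbb Z_m^d$, divide by $\prod_i(m/n_i)$, and map the result to $\mathbb F$. ∎

### 6.1 Proof of Theorem 1.1

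Replace $\Gamma$ by its reduced form. Its functions of arity at least two are still nowhere zero.

**The algorithm.** Given an instance, regard each constraint as a function of its distinct variables. Absorb the unary constraints into a weight $w_v$ for each variable $v$. Each remaining constraint $C$ is a nowhere-zero function $f_C$. Starting from $D_v=D$, apply the following steps while possible.

1. If $w_v(a)=0$, delete $a$ from $D_v$.
2. Suppose that $a\neq a'$ in $D_v$, and that on the current domains
$$f_C(x[v\leftarrow a'])=\lambda_C\,f_C(x[v\leftarrow a])$$
for every constraint $C$ containing $v$, with constants $\lambda_C$. Add $w_v(a')\prod_C\lambda_C$ to $w_v(a)$, and delete $a'$.

Each step preserves the value and shrinks a domain. If a domain becomes empty, output $0$.

Otherwise, choose $b\in\prod_vD_v$. Define a template $U$ with one sort $D_v$ for each variable, and with weights and functions
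$$u_v(a)=w_v(a)\prod_{C\ni v}f_C(b[v\leftarrow a]),\qquad g_C(x)=f_C(x)\prod_{v\in C}f_C(b[v\leftarrow x_v])^{-1}.$$
The value of the instance is $\sum_x\prod_vu_v(x_v)\prod_Cg_C(x)$.

The template $U$ is thin and its functions are nowhere zero. Its groups $E_v$ have bounded size, so we can test in polynomial time whether the second alternative of Proposition 5.4 holds. If it does, finish with Lemma 6.1. If it does not, the algorithm *fails*.

If the algorithm never fails, $\mathrm{Eval}(\Gamma)$ is in polynomial time.

**Hardness.** Suppose that the algorithm fails on some instance, and fix the resulting template $U$. It has a free coordinate, so $\mathrm{Eval}(U^c)$ is hard by Theorem 4.5. By Theorem 3.3, it suffices to reduce $\mathrm{Eval}(U^c)$ to $\mathrm{Eval}(\Gamma^c)$.

Given an instance $J$ of $U^c$, keep its pins and make the following replacements.

- Give each unpinned variable $y$ of sort $v$ the original unary constraints of $v$. Also give it one constraint $f_C(b[v\leftarrow y])$ for each $C\ni v$, with the other arguments pinned.
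- Replace each constraint $g_C(x)$ by $f_C(x)$, together with $N-1$ copies of $f_C(b[v\leftarrow x_v])$ for each $v\in C$.

This is an instance of $\Gamma^c$. For each $C\ni v$, every unpinned variable of sort $v$ occurs in position $v$ of $f_C$ a number of times congruent to $1$ modulo $N$. Every pinned value belongs to the final domain of its sort.

Now replay the algorithm's steps on this instance, applying each step at $v$ to all unpinned variables of sort $v$. Step 1 is clearly valid. In step 2, changing one such variable from $a$ to $a'$ multiplies its constraints by exactly $\prod_C\lambda_C$, because $\lambda_C^N=1$. So step 2 is valid too.

After the replay, the domains are the $D_v$, the weights are the $u_v$, and the constraints are the $g_C$. The value is therefore $Z_U(J)$. ∎

### 6.2 Proof of Theorem 1.2

Suppose that every component is quadratic. We may assume that the input is connected, so that each assignment of nonzero weight lies in one component. For a bipartite component, the side of one variable determines the sides of all the others. The value is thus a sum of boundedly many Gauss sums, and Lemma 6.1 applies.

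Now suppose that some component is not quadratic. If it is bipartite, let $X,Y$ be its sides. Otherwise, let $X=Y$ be its vertex set. The support of $A$ on $X\times Y$ is connected as a bipartite graph.

If $A$ has a zero on $X\times Y$, apply Proposition 5.6 to this two-sorted template, which is thin by hypothesis. If it has no zero, apply Proposition 5.4 and Theorem 4.5, using two sorts for a bipartite component and one otherwise.

In each case we obtain a template $U$ for which $\mathrm{Eval}(U^c)$ is hard. Corollary 3.4 gives $\mathrm{Eval}(U^c)\le\mathrm{Eval}(A,w)$. ∎

### 6.3 Proof of Theorem 1.3

We may replace $H$ by $H^*$ and assume that the input is connected. Choosing the part that contains one variable determines the parts of all the others, or leads to a contradiction. If all pieces are full products, each consistent choice contributes a product of part sizes. This gives a polynomial-time algorithm.

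Otherwise, merge the twins of $H^*$ to obtain a weighted template $T$. Every set of mutual twins has fewer than $p$ elements, since any permutation of it is an automorphism. So all weights are nonzero. An automorphism of $T$ of order $p$ would preserve the sizes of these sets and lift to an automorphism of $H^*$ of order $p$. Hence $T$ is reduced.

Consider the parts that occur in pieces of arity at least two. A twin of an element of such a part lies in the same part, because distinct pieces differ in every coordinate. Let $U$ have the images of these parts as sorts and the images of these pieces as relations. Then $U$ is twin-free and its relations are linked. Some piece is not a full product, so some sort has at least two elements.

By Proposition 5.3 and Theorem 4.5, $\mathrm{Eval}(U^c)$ is hard. By Corollary 3.4, it reduces to $\mathrm{Eval}(T)$, which is the problem of counting homomorphisms to $H$ modulo $p$. ∎

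## References

[1] L. G. Valiant. The complexity of enumeration and reliability problems. *SIAM J. Comput.* 8 (1979).

[2] A. A. Bulatov and A. Kazeminia. Complexity classification of counting graph homomorphisms modulo a prime number. STOC 2022; arXiv:2106.04086.

[3] A. A. Bulatov and A. Kazeminia. Modular counting over 3-element and conservative domains. arXiv:2510.09950.

[4] J.-Y. Cai and X. Chen. Complexity of counting CSP with complex weights. *J. ACM* 64 (2017).

[5] J.-Y. Cai, X. Chen, R. Lipton and P. Lu. On tractable exponential sums. arXiv:1005.2632.

[6] J.-Y. Cai, X. Chen and P. Lu. Graph homomorphisms with complex values: a dichotomy theorem. *SIAM J. Comput.* 42 (2013).

[7] J.-Y. Cai and A. Govorov. On a theorem of Lovász that hom(·, H) determines the isomorphism type of H. arXiv:1909.03693.

[8] C. C. Chang, B. Jónsson and A. Tarski. Refinement properties for relational structures. *Fund. Math.* 55 (1964).

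[9] J. Faben. The complexity of counting solutions to generalised satisfiability problems modulo k. arXiv:0809.1836.

[10] J. Faben and M. Jerrum. The complexity of parity graph homomorphism: an initial investigation. *Theory of Computing* 11 (2015).

[11] A. Göbel, L. A. Goldberg and D. Richerby. Counting homomorphisms to square-free graphs, modulo 2. arXiv:1501.07539.

[12] L. A. Goldberg, M. Grohe, M. Jerrum and M. Thurley. A complexity dichotomy for partition functions with mixed signs. *SIAM J. Comput.* 39 (2010).

[13] H. Guo, S. Huang, P. Lu and M. Xia. The complexity of weighted Boolean #CSP modulo k. STACS 2011.

[14] A. Göbel, J. A. G. Lagodzinski and K. Seidel. Counting homomorphisms to trees modulo a prime. arXiv:1802.06103.

[15] A. Kazeminia and A. A. Bulatov. Modular counting CSP: reductions and algorithms. arXiv:2501.04224.

[16] L. Lovász. Operations with structures. *Acta Math. Acad. Sci. Hungar.* 18 (1967).

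[17] L. Lovász. The rank of connection matrices and the dimension of graph algebras. *European J. Combin.* 27 (2006).

[18] R. McKenzie. Cardinal multiplication of structures with a reflexive relation. *Fund. Math.* 70 (1971).

[19] B. Young. Equality on all #CSP instances yields constraint function isomorphism via interpolation and intertwiners. arXiv:2211.13688.
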